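# Conditional Moments of Alpha-Stable Vectors by Exponential Damping: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** One component of a bivariate $\alpha$-stable vector can have up to four finite moments given the other, although its variance is infinite. Fries (2018) obtained these moments in closed form through a long analysis of the conditional characteristic function. A short proof is given here, over the same range of parameters. A totally skewed coordinate $Y$ is adjoined to the vector, and the law is weighted by $e^{-\delta Y}$. The characteristic function becomes smooth, the moments follow from the chain rule and an integration by parts, and the weight is removed by a passage to the limit. One argument covers the orders two, three and four, includes the case $\alpha=1$, and proves that the moments exist. The coefficients come out as short polynomials in five complex numbers.

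*Keywords:* Stable vector, Conditional moments, Esscher transform, Noncausal process

## 1 Introduction

Moving averages of future heavy-tailed shocks produce episodes of explosive growth, and have become a common model for speculative bubbles [Gouriéroux and Zakoïan (2017)]. With $\alpha$-stable shocks, predicting $X_{t+h}$ from $X_t$ amounts to describing one component of a stable vector $(X_1,X_2)$ given the other. The conditional moments $\mathbb E[X_2^p|X_1]$ are natural predictors, and also serve as benchmarks for numerical forecasts [Dumitrescu et al. (2026)].

The conditional expectation was computed by Hardin et al. (1991); see also Samorodnitsky and Taqqu (1994) (ST94 hereafter). The conditional variance was found by Wu and Cambanis (1991) for symmetric vectors with $\alpha>1$, and by Cioczek-Georges and Taqqu (1995) for $\alpha>1/2$, allowing for skewness when $\alpha\ne1$. Existence and bounds are studied by Cioczek-Georges and Taqqu (1994, 1998) and Albin and Leadbetter (1999). Fries (2018, Theorems 2.2 and 2.4) gave the moments of orders two, three and four for general vectors with $\alpha\neq1$, and the second moment for $\alpha=1$.

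The proof of Fries, the only one we know for the orders three and four, differentiates the conditional characteristic function four times. Its exponent involves $|ts_1+rs_2|^\alpha$, which is singular at a point $t$ that moves with $r$ and $s$. Each derivative therefore needs its own analysis of difference quotients, based on integral inequalities of Cioczek-Georges and Taqqu. The fourth derivative is a combination of nineteen integrals, and the case $\alpha=1$ needs a second proof.

The purpose of this paper is to remove the singularity before differentiating. We adjoin to $(X_1,X_2)$ a totally skewed coordinate $Y$. Weighting the law by $e^{-\delta Y}$ moves the argument of the exponent into a half-plane where the exponent is holomorphic, so all derivatives are given by the chain rule. In the derivative of order $p$, all terms but one stay integrable as $\delta\to0$ provided $p<2\alpha+1$. The remaining term is integrated by parts. Applied to $Y$ itself, the same formula shows that the moments are finite.

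The weight $e^{-\delta Y}$ is the classical transform of Esscher (1932); Laplace transforms and tilting are used for conditional means of risks by Blier-Wong (2026). Lowering the order of the singularity by parts is an idea of Cioczek-Georges and Taqqu (1994), who apply it to difference quotients. Our final reduction uses the same elementary identities as that of Fries, in complex form. The contribution is the auxiliary coordinate and the single limit argument that it permits. No result on conditional moments is quoted in the proofs.

Section 2 states the formulae, Section 3 applies them to moving averages, and Section 4 concludes. The proofs are in Appendices A–D, with the main argument in Appendix B. Appendix E contains two complements.

## 2 Conditional moments of bivariate $\alpha$-stable vectors

Let $0<\alpha<2$. For $\operatorname{Re}z\ge0$, with principal branches and $\ell(0)=0$, put

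$$
\ell(z)=-\frac{z^\alpha}{\cos(\pi\alpha/2)},\quad a=\tan\frac{\pi\alpha}{2}\quad(\alpha\ne1),\qquad\qquad \ell(z)=az\log z,\quad a=\frac2\pi\quad(\alpha=1).
$$

Write $y^{\langle r\rangle}=\operatorname{sign}(y)|y|^r$. For real $y$, we have $\ell(-iy)=-|y|^\alpha+iay^{\langle\alpha\rangle}$ if $\alpha\neq1$, and $\ell(-iy)=-|y|-iay\ln|y|$ if $\alpha=1$. Thus $(X_1,X_2)$ is $\alpha$-stable with spectral representation $(\Gamma,\mathbf 0)$ when

$$
\mathbb E\,e^{i(tX_1+rX_2)}=\exp\int\ell\big(-i(ts_1+rs_2)\big)\,\Gamma(ds). \tag{2.1}
$$

Here $\Gamma$ is a finite non-zero measure on the unit circle $S_2$. We shall assume that

$$
\int|s_1|^{-\nu}\,\Gamma(ds)<\infty \tag{2.2}
$$

for a suitable $\nu>0$, so that $s_1\ne0$ almost everywhere. Define

$$
\sigma_1^\alpha=\int|s_1|^\alpha\Gamma(ds),\qquad
\kappa_j=\frac1{\sigma_1^{\alpha}}\int\Big(\frac{s_2}{s_1}\Big)^j|s_1|^\alpha\Gamma(ds),\qquad
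\lambda_j=\frac1{\sigma_1^{\alpha}}\int\Big(\frac{s_2}{s_1}\Big)^js_1^{\langle\alpha\rangle}\Gamma(ds),
$$

and $\beta_1=\lambda_0$. The density of $X_1$ is denoted by $f$, and "almost every $x$" refers to the law of $X_1$.

Consider first $\alpha\ne1$. Set $w_j=\kappa_j-ia\lambda_j$, so that $w_0=1-ia\beta_1$. For $\theta\in\mathbb C$, let

$$
\mathcal H(n,\theta;x)=\int_0^\infty e^{-\sigma_1^\alpha t^\alpha}t^{n(\alpha-1)}\Big(\operatorname{Re}\theta\,\cos(tx-a\beta_1\sigma_1^\alpha t^\alpha)+\operatorname{Im}\theta\,\sin(tx-a\beta_1\sigma_1^\alpha t^\alpha)\Big)dt.
$$

This is the function of Fries (2018), with $\mathbb R^2$ identified with $\mathbb C$. We have $\pi f(x)=\mathcal H(0,1;x)$, and we write $H(x)=\mathcal H(0,i;x)$.

**Theorem 2.1** (Fries (2018), Theorem 2.2). *Let $\alpha\ne1$ and $p\in\{2,3,4\}$. Assume that $\alpha>(p-1)/2$ and that (2.2) holds with $\nu>p-\alpha$. Then, for almost every $x$, $\mathbb E[|X_2|^p|X_1=x]<\infty$ and*

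$$
\mathbb E[X_2^p|X_1=x]=\kappa_px^p+\frac{ax^{p-1}(\lambda_p-\beta_1\kappa_p)}{1+a^2\beta_1^2}\bigg[a\beta_1x+\frac{1-xH(x)}{\pi f(x)}\bigg]-\frac{\alpha^2\sigma_1^{2\alpha}}{\pi f(x)}R_p(x), \tag{2.3}
$$

*where*

$$
\begin{aligned}
R_2(x)&=\mathcal H(2,\theta_1;x),\\
R_3(x)&=\frac x2\mathcal H(2,\theta_2;x)+\frac{\alpha\sigma_1^\alpha}{2}\mathcal H(3,\theta_3;x),\\
R_4(x)&=\frac{x^2}2\mathcal H(2,\theta_4;x)+\frac{\alpha\sigma_1^\alpha x}{6}\mathcal H(3,\theta_5;x)+\frac{\alpha^2\sigma_1^{2\alpha}}{3}\mathcal H(4,\theta_6;x).
\end{aligned}
$$

*The coefficients are*

$$
\begin{aligned}
\theta_1&=w_1^2-w_0w_2, & \theta_4&=\Delta-3w_0w_4,\\
\theta_2&=3(w_1w_2-w_0w_3), & \theta_5&=i(12w_1^2w_2-5w_0\Delta+3w_0^2w_4),\\
\theta_3&=i(2w_1^3-3w_0w_1w_2+w_0^2w_3),\qquad & \theta_6&=6w_0w_1^2w_2-3w_1^4-w_0^2\Delta,
\end{aligned} \tag{2.4}
$$

*with $\Delta=(1-\eta)(4w_1w_3-w_0w_4)+3\eta w_2^2$ and $\eta=(\alpha-1)/(2\alpha-3)$.*

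*Proof.* See Appendices A, B and C.

**Remark 2.1** (Comparison with the original statement). The coefficients (2.4) are those of Fries, once a misprint in one of his auxiliary constants is corrected (Section E.1). For the continuous version of the conditional law, Theorems 2.1 and 2.2 hold at every $x$ with $f(x)>0$ (Section E.2).

Now let $\alpha=1$. Put $q_0=\sigma_1^{-1}\int s_2\ln|s_1|\,\Gamma(ds)$, $\mu_1=-a\int s_1\ln|s_1|\,\Gamma(ds)$ and $y=x-\mu_1$. With $\Lambda=1+\ln t$ and $\omega=ty+a\sigma_1\beta_1t\ln t$, define

$$
U=\int_0^\infty e^{-\sigma_1t}\sin\omega\,dt,\qquad V=\int_0^\infty e^{-\sigma_1t}\Lambda\cos\omega\,dt,\qquad W=\int_0^\infty e^{-\sigma_1t}\Lambda^2\cos\omega\,dt.
$$

Let $F$ be the distribution function of $X_1$.

**Theorem 2.2** (Fries (2018), Theorem 2.4). *Let $\alpha=1$ and let (2.2) hold with $\nu>1$. For almost every $x$, the moment $\mathbb E[X_2^2|X_1=x]$ is finite. If $\beta_1\ne0$, it equals*

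$$
\begin{aligned}
&\sigma_1^2(a^2q_0^2-\kappa_1^2)+\frac{2\sigma_1\lambda_1}{\beta_1}(\sigma_1\kappa_1-aq_0y)+\frac{\lambda_2}{\beta_1}(y^2-\sigma_1^2)\\
&\quad+\Big(a\sigma_1q_0(\lambda_1-\beta_1\kappa_1)+(\kappa_1\lambda_1-\lambda_2)y\Big)\frac{2\sigma_1U}{\beta_1\pi f(x)}\\
&\quad+\Big(\lambda_2+\beta_1\kappa_2-2\kappa_1\lambda_1+a^2\sigma_1\beta_1(\lambda_1^2-\beta_1\lambda_2)W\Big)\frac{\sigma_1}{\beta_1\pi f(x)}.
\end{aligned}
$$

*If $\beta_1=0$, it equals*

$$
\begin{aligned}
&\sigma_1^2(\kappa_2+a^2q_0^2-\kappa_1^2)-2a\sigma_1\kappa_1q_0y+\kappa_2y^2+a\sigma_1(\lambda_2-2\kappa_1\lambda_1)\frac{F(x)-1/2}{f(x)}\\
&\quad+\frac{a\sigma_1\lambda_1}{\pi f(x)}\Big(2(a\sigma_1q_0-\kappa_1y)V+a\sigma_1\lambda_1W\Big).
\end{aligned}
$$

*Proof.* See Appendices A, B and D.

## 3 Conditional moments of noncausal $\alpha$-stable processes

We recall how Fries (2018, Section 3) passes from vectors to processes, taking $\alpha\ne1$ for brevity. Let $(\varepsilon_t)$ be i.i.d. stable with scale $\sigma>0$, skewness $\beta$ and zero location. Let $X_t=\sum_{k\in\mathbb Z}a_k\varepsilon_{t+k}$, where $0<\sum_k|a_k|^\gamma<\infty$ for some $\gamma\in(0,\alpha)\cap(0,1]$. Fix $h\geq1$ and write $\mathbf a_k=(a_k,a_{k-h})$. Terms with $\mathbf a_k=0$ are omitted below.

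**Proposition 3.1.** *Let $p\in\{2,3,4\}$ and $\alpha>(p-1)/2$. If $\sum_k\|\mathbf a_k\|^{\alpha+\nu}|a_k|^{-\nu}<\infty$ for some $\nu>p-\alpha$, then $\mathbb E[X_{t+h}^p|X_t=x]$ exists and is given by (2.3), with*

$$
\sigma_1^\alpha=\sigma^\alpha\sum_k|a_k|^\alpha,\qquad w_j=\frac{\sigma^\alpha}{\sigma_1^\alpha}\sum_k\Big(\frac{a_{k-h}}{a_k}\Big)^j\big(|a_k|^\alpha-ia\beta a_k^{\langle\alpha\rangle}\big).
$$

*Proof.* By independence, $(X_t,X_{t+h})$ satisfies (2.1), with $\Gamma$ the sum of the point masses $\frac{1\pm\beta}2\sigma^\alpha\|\mathbf a_k\|^\alpha$ at $\pm\mathbf a_k/\|\mathbf a_k\|$. The hypothesis is then (2.2), and Theorem 2.1 applies. ∎

## 4 Concluding remarks

Each hypothesis of Theorem 2.1 has one role in the proof. The condition $\nu>p-\alpha$ makes $|s_1|^{\alpha-p}$ integrable on the circle, and $p<2\alpha+1$ makes $|t|^{2\alpha-p}$ integrable at the origin. For $\alpha\ne1$, the value $\nu=p-\alpha$ is therefore enough. The argument concerns integer orders only. For absolute moments of fractional order, we refer to Cioczek-Georges and Taqqu (1998).

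---

## Appendix A. Preliminary elements for the proof of the main results

We use two textbook facts about stable laws.

* Every finite measure on the unit sphere of $\mathbb R^d$, together with any shift, defines an $\alpha$-stable law [ST94, Section 2.3].
* A stable variable $\xi$ with skewness $1$ satisfies $\mathbb E\,e^{-c\xi}<\infty$ for all $c>0$ [ST94, Proposition 1.2.12].

### A.1 The auxiliary coordinate

Only the law of $(X_1,X_2)$ matters, so we may assume that it is part of a vector $(X_1,X_2,Y)$ with

$$
\mathbb E\,e^{i(tX_1+rX_2+vY)}=\exp\int\ell\big(-i(ts_1+rs_2+v)\big)\,\Gamma(ds). \tag{A.1}
$$

Indeed, this is the stable law on $\mathbb R^3$ whose spectral measure is the image of $2^{\alpha/2}\Gamma$ under $s\mapsto(s,1)/\sqrt2$, suitably shifted if $\alpha=1$. For a function $u(s)=u_1s_1+u_2s_2+u_3$ with complex coefficients, write $X(u)=u_1X_1+u_2X_2+u_3Y$.

**Lemma A.1.** *If $\operatorname{Re}u\ge0$ on $S_2$, then $e^{-X(u)}$ is integrable and $\mathbb E\,e^{-X(u)}=\exp\int\ell(u(s))\,\Gamma(ds)$.*

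*Proof.* Write $u=u'+iu''$ with $u',u''$ real. Since $u'\ge0$, (A.1) shows that $X(u')$ is constant or stable with skewness $1$. Hence $\mathbb E\,e^{-cX(u')}<\infty$ for all $c>0$. The two functions

$$
\zeta\mapsto\mathbb E\,e^{-X(\zeta u'+iu'')},\qquad \zeta\mapsto\exp\int\ell(\zeta u'+iu'')\,d\Gamma
$$

are therefore continuous for $\operatorname{Re}\zeta\ge0$ and holomorphic for $\operatorname{Re}\zeta>0$. They agree on the imaginary axis by (A.1), hence everywhere by Schwarz reflection. Take $\zeta=1$. ∎

We have $\operatorname{Re}\ell(-iy)=-|y|^\alpha$, and $\ell'(z)=o(|z|^\alpha)$ as $|z|\to\infty$. It follows that

$$
\operatorname{Re}\ell(\delta-iy)\le C-\tfrac12|y|^\alpha\qquad(0\le\delta\le2,\ y\in\mathbb R). \tag{A.2}
$$

### A.2 A formula for all orders and all $\alpha$

Fix $p\in\{2,3,4\}$ with $p<2\alpha+1$, and assume (2.2) with $\nu>p-\alpha$. The value $\alpha=1$ is allowed. We treat two choices together:

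$$
(Z,g)=(X_2,s_2)\qquad\text{or}\qquad (Z,g)=(Y,1).
$$

Let $0\le\delta\le1$ and $z=\delta-its_1$, with $t\ne0$ if $\delta=0$. For $1\le j\le p$, define the following functions of $t$:

$$
L=\int\ell(z)\,d\Gamma,\qquad \Phi=e^{L-itx},\qquad m=-\int s_1\ell'(z)\,d\Gamma,
$$

$$
c_j=(-1)^j\int g^j\ell^{(j)}(z)\,d\Gamma,\qquad b_j=(-1)^j\int g^ps_1^{j-p}\ell^{(j)}(z)\,d\Gamma.
$$

If $\alpha>1$, we replace $\ell'(z)$ by $\ell'(z)-\ell'(\delta)$ in the definition of $b_1$. This changes nothing when $\delta=0$. Finally, put

$$
N=x^{p-1}b_1-\sum_{j=1}^{p-1}x^{p-1-j}\,m\,b_j+Q_p,
$$

where

$$
Q_2=c_1^2,\qquad Q_3=3c_1c_2+c_1^3,\qquad Q_4=4c_1c_3+3c_2^2+6c_1^2c_2+c_1^4.
$$

**Lemma A.2.** *For almost every $x$, $\mathbb E[|X_2|^p|X_1=x]<\infty$ and*

$$
\pi f(x)\,\mathbb E[X_2^p|X_1=x]=\operatorname{Re}\int_0^\infty\Phi N\,dt,
$$

*where $\Phi$ and $N$ are taken with $\delta=0$ and $g=s_2$.*

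## Appendix B. Proof of Lemma A.2

Write $D=-i\,d/dt$ and $G_\delta(x)=\frac1{2\pi}\int_{\mathbb R}\Phi N\,dt$. Constants $C$ do not depend on $\delta$, $t$ or $s$.

### B.1 Bounds uniform in $\delta$

Put $\rho=|\delta+it|$, so that $|s_1|\rho\le|z|\le\rho$. For $j>\alpha$,

$$
|\ell^{(j)}(z)|= C|z|^{\alpha-j}\le C|s_1|^{\alpha-j}\rho^{\alpha-j}.
$$

Suppose $\alpha\ne1$. The only other case is $j=1<\alpha$. There $|\ell'(z)|\le C\rho^{\alpha-1}$, and integrating $|\ell''(\delta-iy)|\le C|y|^{\alpha-2}$ gives $|\ell'(z)-\ell'(\delta)|\le C|ts_1|^{\alpha-1}$. So the integrands defining $c_j$ and $b_j$ are bounded by $C|s_1|^{\alpha-p}\rho^{\alpha-j}$, and that of $m$ obeys the same bound with $j=1$. By (2.2),

$$
|c_j|+|b_j|\le C\rho^{\alpha-j},\qquad |m|\le C\rho^{\alpha-1}.
$$

For fixed $x$, each term of $N$ is thus $O(\rho^\gamma)$, where either $\gamma=\alpha-1$, or $\gamma=k\alpha-n$ with $k\ge2$ and $n\le p$. Since $p<2\alpha+1$, we have $\gamma>-1$ in every case.

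If $\alpha=1$, then $p=2$ and $\nu>1$. The integrands of $m$, $c_1$ and $b_1$ are bounded by $C|s_1|^{-\nu}(1+|\ln\rho|)$, so $N=O\big((1+|\ln\rho|)^2\big)$.

Now $|t|\le\rho\le1+|t|$, and $|\Phi|\le Ce^{-\sigma_1^\alpha|t|^\alpha/2}$ by (A.2). In both cases $\Phi N$ therefore has an integrable majorant that does not depend on $\delta$. Dominated convergence, first in $s$ and then in $t$, gives

$$
G_\delta(x)\longrightarrow G_0(x)\qquad(\delta\downarrow0). \tag{B.1}
$$

### B.2 The damped moments

Let $\delta>0$. By Lemma A.1,

$$
\mathbb E\,e^{itX_1+irZ-\delta Y}=\exp\int\ell(z-irg)\,d\Gamma .
$$

The right-hand side is infinitely differentiable in $r$, because $\operatorname{Re}z=\delta>0$. Taking $t=0$ shows that $Z$ has moments of all orders under the finite measure $e^{-\delta Y}d\mathbb P$. We may thus apply $(-i\,\partial/\partial r)^p$ at $r=0$, and the chain rule gives

$$
\mathbb E\big[Z^pe^{-\delta Y}e^{itX_1}\big]=e^{L}(c_p+Q_p). \tag{B.2}
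$$

This function of $t$ is integrable. By Fourier inversion, the signed measure $\mathbb E[Z^pe^{-\delta Y};X_1\in dx]$ has density $\frac1{2\pi}\int_{\mathbb R}\Phi(c_p+Q_p)\,dt$.

The bounds of Section B.1 allow differentiation under the integral sign, which gives $D\Phi=(m-x)\Phi$ and $Db_j=b_{j+1}$. Integrating by parts,

$$
\int_{\mathbb R}\Phi\,b_{j+1}\,dt=\int_{\mathbb R}\Phi\,(x-m)\,b_j\,dt\qquad(1\le j<p).
$$

Since $c_p=b_p$, using this identity $p-1$ times shows that the density is $G_\delta(x)$.

### B.3 Removing the damping

Write $\mathbb E_x=f(x)\,\mathbb E[\,\cdot\,|X_1=x]$, using a regular conditional law of $(X_2,Y)$. Let $\delta$ range over $1,\frac12,\frac13,\dots$ For almost every $x$, for all these $\delta$ and for both choices of $Z$,

$$
\mathbb E_x\big[|Z|^pe^{-\delta Y}\big]<\infty,\qquad \mathbb E_x\big[Z^pe^{-\delta Y}\big]=G_\delta(x),\qquad \mathbb E_x\,e^{-(Y\pm X_2)}<\infty. \tag{B.3}
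$$

The first two statements come from Section B.2. The third comes from Lemma A.1, since $1\pm s_2\ge0$. Fix such an $x$, and denote positive and negative parts by the subscripts $+$ and $-$.

Take first $Z=Y$. On $\{Y\le0\}$ we have $e^{-\delta Y}\le e^{-Y}$, so

$$
\mathbb E_x\big[Y_+^pe^{-\delta Y}\big]\le G_\delta(x)+\mathbb E_x\big[|Y|^pe^{-Y}\big].
$$

The right-hand side is bounded as $\delta\downarrow0$ by (B.1). Monotone convergence gives $\mathbb E_xY_+^p<\infty$. Moreover,

$$
|X_2|\le Y_++(Y+X_2)_-+(Y-X_2)_-,
$$

and the last two terms have exponential moments by (B.3). Hence $\mathbb E_x|X_2|^p<\infty$.

Take now $Z=X_2$. The variables $X_2^pe^{-\delta Y}$ are dominated by $|X_2|^p(1+e^{-Y})$, which is integrable under $\mathbb E_x$. Letting $\delta\downarrow0$ in (B.3) gives $\mathbb E_xX_2^p=G_0(x)$. Changing $t$ into $-t$ conjugates $\Phi N$, so $\pi G_0(x)=\operatorname{Re}\int_0^\infty\Phi N\,dt$. ∎

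## Appendix C. Proof of Theorem 2.1

It remains to evaluate the integral in Lemma A.2. Let $\delta=0$, $g=s_2$ and $t>0$, and write $[\psi]=\int_0^\infty\Phi\psi\,dt$. Put

$$
e_j=D^j(-\sigma_1^\alpha t^\alpha),\qquad\text{so that}\qquad e_1=i\alpha\sigma_1^\alpha t^{\alpha-1}.
$$

Applying $D^j$ to $\ell(-its_1)=-(|s_1|^\alpha-ias_1^{\langle\alpha\rangle})t^\alpha$ gives $(-s_1)^j\ell^{(j)}(-its_1)$. Therefore

$$
\Phi=e^{-w_0\sigma_1^\alpha t^\alpha-itx},\qquad m=w_0e_1,\qquad c_j=w_je_j,\qquad b_j=w_pe_j.
$$

With $K_n=[e_1^n]$, the definition of $\mathcal H$ reads

$$
\operatorname{Re}\big(i^{-n}\theta K_n\big)=(\alpha\sigma_1^\alpha)^n\,\mathcal H(n,\theta;x). \tag{C.1}
$$

For $\psi=t^\gamma$ with $\gamma\ge0$, integration by parts gives

$$
[D\psi]=x[\psi]-w_0[e_1\psi]+i\psi(0). \tag{C.2}
$$

**Second order.** Directly,

$$
[N]=w_2xK_1+(w_1^2-w_0w_2)K_2=w_2xK_1+\theta_1K_2.
$$

**Third order.** Here $\alpha>1$, and (C.2) with $\psi=e_1^2$ gives $[e_1e_2]=\frac12(xK_2-w_0K_3)$. Hence

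$$
\begin{aligned}
[N]&=w_3x^2K_1-w_0w_3xK_2+(3w_1w_2-w_0w_3)[e_1e_2]+w_1^3K_3\\
&=w_3x^2K_1+\tfrac12\theta_2xK_2-\tfrac i2\theta_3K_3.
\end{aligned}
$$

**Fourth order.** Here $\alpha>3/2$, so (C.2) also applies to $\psi=e_1^3$ and to $\psi=e_1e_2$, which is a multiple of $t^{2\alpha-3}$. We obtain

$$
[e_1^2e_2]=\tfrac13(xK_3-w_0K_4),\qquad [D(e_1e_2)]=\tfrac12x^2K_2-\tfrac56w_0xK_3+\tfrac13w_0^2K_4.
$$

From the definition of $e_j$, we have $e_2^2=\eta D(e_1e_2)$ and $e_1e_3=(1-\eta)D(e_1e_2)$. Hence

$$
\begin{aligned}
[N]&=w_4x^3K_1-w_0w_4\big(x^2K_2+x[e_1e_2]\big)+\Delta\,[D(e_1e_2)]+6w_1^2w_2[e_1^2e_2]+w_1^4K_4\\
&=w_4x^3K_1+\tfrac12\theta_4x^2K_2-\tfrac i6\theta_5xK_3-\tfrac13\theta_6K_4.
\end{aligned}
$$

In all three cases, (C.1) gives

$$
\operatorname{Re}[N]=x^{p-1}\operatorname{Re}(w_pK_1)-\alpha^2\sigma_1^{2\alpha}R_p(x).
$$

Finally, $[1]=\pi f(x)-iH(x)$, so (C.2) with $\psi=1$ gives $w_0K_1=x\pi f(x)+i(1-xH(x))$. Multiplying by

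$$
\frac{w_p}{w_0}=\kappa_p+\frac{a(\lambda_p-\beta_1\kappa_p)}{1+a^2\beta_1^2}\,(a\beta_1-i)
$$

and taking real parts yields the first two terms of (2.3). ∎

## Appendix D. Proof of Theorem 2.2

Keep the notation $[\psi]$, now with $\alpha=1$, $p=2$ and $\Phi=e^{-\sigma_1t-i\omega}$. For $t>0$, we have $\ell'(-its_1)=a\Lambda+a\ln|s_1|-i\operatorname{sign}s_1$. Therefore

$$
x-m=y-i\sigma_1+a\sigma_1\beta_1\Lambda,\qquad c_1=\sigma_1(i\kappa_1-aq_0-a\lambda_1\Lambda),\qquad b_1=\sigma_1(i\kappa_2-a\lambda_2\Lambda)+k,
$$

where $k$ is a real constant. Write $f=f(x)$ and $\tilde V=\int_0^\infty e^{-\sigma_1t}\Lambda\sin\omega\,dt$. Then

$$
[1]=\pi f-iU,\qquad [\Lambda]=V-i\tilde V,\qquad \operatorname{Re}[\Lambda^2]=W,\qquad [x-m]=-\int_0^\infty D\Phi\,dt=-i.
$$

Since $N=c_1^2+(x-m)b_1$, the constant $k$ drops out of the real part, and Lemma A.2 becomes

$$
\begin{aligned}
\pi f\,\mathbb E[X_2^2|X_1=x]={}&\sigma_1^2(a^2q_0^2-\kappa_1^2)\pi f-2a\sigma_1^2\kappa_1q_0U+\sigma_1\kappa_2+a\sigma_1(2a\sigma_1\lambda_1q_0-\lambda_2y)V\\
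&+a\sigma_1^2(\lambda_2-2\kappa_1\lambda_1)\tilde V+a^2\sigma_1^2(\lambda_1^2-\beta_1\lambda_2)W.
\end{aligned} \tag{D.1}
$$

The real and imaginary parts of $[x-m]=-i$ are

$$
a\sigma_1\beta_1V=\sigma_1U-y\pi f,\qquad a\sigma_1\beta_1\tilde V=1-yU-\sigma_1\pi f. \tag{D.2}
$$

If $\beta_1\ne0$, eliminating $V$ and $\tilde V$ from (D.1) gives the first formula.

If $\beta_1=0$, then (D.2) gives $\sigma_1U=y\pi f$ and $\sigma_1=(\sigma_1^2+y^2)\pi f$. The variable $X_1$ is Cauchy, and an integration by parts gives

$$
\sigma_1\tilde V-yV=\int_0^\infty e^{-\sigma_1t}\,\frac{\sin ty}{t}\,dt=\arctan\frac y{\sigma_1}=\pi\big(F(x)-\tfrac12\big).
$$

Substituting in (D.1) for $U$, $\tilde V$ and the term $\sigma_1\kappa_2$ gives the second formula. ∎

## Appendix E. Complementary results

### E.1 Comparison with the constants of Fries (2018)

The real and imaginary parts of $\theta_1,\theta_2,\theta_3$ in (2.4) are the constants in Sections D.1 and D.2 of Fries (2018). For the fourth order, his Section D.3 introduces auxiliary vectors, which in complex notation are

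$$
\begin{gathered}
\theta_1^K=i(3w_1^2w_2-2w_0w_1w_3),\qquad \theta_2^K=2i(w_0w_4-w_1w_3),\qquad \theta_3^K=w_0^2w_4-3w_1^2w_2-w_0w_1w_3,\\
\theta_4^K=4w_1w_3-3w_2^2-w_0w_4,\qquad \theta_5^K=3w_0w_1^2w_2-w_1^4-w_0^2w_1w_3,\qquad \theta_6^K=w_1w_3,\qquad \theta_7^K=w_4.
\end{gathered}
$$

His coefficients are then

$$
\begin{aligned}
\theta_4&=i\theta_2^K+2\theta_6^K-2w_0\theta_7^K-\eta\theta_4^K,\\
\theta_5&=6\theta_1^K+3w_0\theta_2^K+2i\theta_3^K+5i\eta w_0\theta_4^K,\\
\theta_6&=w_0\theta_3^K+\eta w_0^2\theta_4^K+3\theta_5^K.
\end{aligned}
$$

Since $\Delta=4w_1w_3-w_0w_4-\eta\theta_4^K$, these agree with (2.4).

One misprint has been corrected in this transcription. The imaginary part of the term $w_0w_1^2w_2$ in $\theta_5^K$ is printed there as $\theta^J_{172}=-\theta^J_{11}+a\theta^J_{12}$, and should be $-\theta^J_{11}-a\beta_1\theta^J_{12}$. For $X_2=X_1$ symmetric, the printed value would give $\theta_6=9ia$ instead of $0$, contradicting $\mathbb E[X_1^4|X_1=x]=x^4$.

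### E.2 Validity at every conditioning value

Let $\varphi(t,r,v)$ denote (A.1). It is $O(e^{-\sigma_1^\alpha|t|^\alpha/2})$, locally uniformly in $(r,v)$. So $\frac1{2\pi}\int_{\mathbb R}e^{-itx}\varphi(t,r,v)\,dt$ is continuous in $(x,r,v)$, and it equals $\mathbb E_x\,e^{i(rX_2+vY)}$ for Lebesgue almost every $x$. By Lévy's continuity theorem, it is for every $x$ the Fourier transform of a finite measure $P_x$, which is weakly continuous in $x$. The first marginal of $P_x/f(x)$ is the version of the conditional law used by Fries.

Let $\xi$ be either $Z^{2p}e^{-2\delta Y}$ or $e^{-(Y\pm X_2)}$. The function $t\mapsto\mathbb E[\xi e^{itX_1}]$ is integrable by Lemma A.1 and (A.2), after differentiating as in (B.2) in the first case. Thus $\int\xi\,dP_x$ is essentially bounded in $x$, and it is bounded for all $x$ by lower semicontinuity.

It follows that $Z^pe^{-\delta Y}$ is uniformly integrable with respect to the family $(P_x)$. Its integral is therefore continuous in $x$, and equals the continuous function $G_\delta(x)$ everywhere. So (B.3) holds under $P_x$ for every $x$, and the rest of the proof is unchanged.
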